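\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Small polytopes with given facet areas]
{A linear map makes the volume small and keeps the facet areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrosimov, Makai, Mednykh, Nikonorov and Rote showed that convex polytopes in
$\R^n$, $n\ge 3$, with prescribed facet areas can have arbitrarily small volume.
We give a short proof in which all examples are linear images of one
polytope, so that no convergence argument or volume estimate is needed. This
polytope can be taken from Minkowski's existence theorem. We also construct it
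directly, which makes the proof entirely elementary.

\vspace{2mm}\noindent
Keywords and phrases: convex polytopes, facet areas, volume, linear maps.
\end{abstract}

\maketitle

\section{Preliminaries}

B\"or\"oczky, Kert\'esz and Makai \cite{BKM} found the infimum of the areas of
convex polygons with given side lengths. It is the area of a certain triangle,
and is often positive. They asked what happens in higher dimensions. Abrosimov,
Makai, Mednykh, Nikonorov and Rote gave the following answer.

\begin{theoremA}[{\cite[Theorem 2]{AMMNR}}]
Suppose that $m>n\ge3$ are integers and that
\begin{equation}\label{hyp}
0<S_1\le\dots\le S_m<S_1+\dots+S_{m-1}.
\end{equation}
Then for each $\varepsilon>0$ some non-degenerate convex polytope in $\R^n$ of
volume at most $\varepsilon$ has exactly $m$ facets, with areas $S_1,\dots,S_m$.
\end{theoremA}

For simplices this has been known since 1938. In that case Iyengar and Iyengar
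used an exact formula for the volume in terms of the facet areas and normals;
see \cite[\S1]{AMMNR} for the history and references.

The only proofs of Theorem A known to us are the three in \cite{AMMNR}. Each
obtains a family of polytopes from Minkowski's existence theorem and must then
control their volumes. The first and shortest argues by contradiction. It uses
an inequality of Gritzmann, Wills and Wrase between volume, surface area and
diameter, Blaschke's selection theorem, and the weak continuity of surface area
measures. The second uses the case of simplices and the continuous dependence of
a convex body on its surface area measure. The third estimates the slopes of
edges and applies the isoperimetric inequality to cross-sections, with separate
arguments for $n=3$, for $n>3$, and for four equal areas.

We will place the facet normals, weighted by the areas, end to end, and fold the
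resulting closed polygon along a diagonal. This motion is well known: in $\R^3$
it is the bending of Kapovich and Millson \cite{KM}. O'Rourke \cite{OR} combined
it with Minkowski's theorem to realize given face areas in $\R^3$, and the third
proof in \cite{AMMNR} turns two sides of the polygon out of a hyperplane, just as
we do. For tetrahedra, Bianchi and Haggard \cite[\S3]{BH} computed that the
squared volume is proportional to the sine of the folding angle.

\subsection*{Notations}
Polytopes are convex and have non-empty interior. We write $V(\cdot)$ for volume,
and \emph{area} means $(n-1)$-volume. The \emph{area vector} of a facet is its
outer unit normal multiplied by its area. The standard basis of $\R^n$ is
$e_1,\dots,e_n$, and $X$ is the hyperplane $x_n=0$.

\section{New Results}

Our observation is that, when one part of the polygon lies in a hyperplane and
the other is a triangle, the folding is a \emph{linear map} of the area vectors.
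It is therefore induced by a linear map of the polytope, and the change of volume
can be read off from a determinant. This gives the following statement, which
contains Theorem~A.

\begin{theorem}\label{main}
Let $m>n\ge3$ and assume \eqref{hyp}. Then there is a polytope $P\subset\R^n$
with exactly $m$ facets, of areas $S_1,\dots,S_m$, such that every number in
$(0,V(P)]$ is the volume of a linear image of $P$ with the same facet areas.
\end{theorem}

The proof consists of Lemma~\ref{linear} and Section~\ref{sec:proof}. It quotes
Minkowski's theorem once, to obtain $P$. In Section~\ref{sec:direct}, which the
reader may skip, we show how to do without that theorem as well.

\section{Tools: area vectors}

\begin{theoremB}[{Minkowski, see \cite[Theorem 7.1.1]{Schn}}]
If non-zero vectors $a_1,\dots,a_m$ have pairwise distinct directions, span
$\R^n$, and have sum $0$, then they are the area vectors of a polytope with
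exactly $m$ facets.
\end{theoremB}

The next lemma is the classical transformation rule for area vectors.

\begin{lemma}\label{linear}
Let $P\subset\R^n$ be a polytope with area vectors $a_1,\dots,a_m$, and let $B$
be an invertible linear map of $\R^n$. Then some linear image of $P$ has area
vectors $Ba_1,\dots,Ba_m$ and volume $|\det B|^{1/(n-1)}\,V(P)$.
\end{lemma}

\begin{proof}
Put $c=|\det B|^{1/(n-1)}$ and $A=c\,(B^T)^{-1}$. Then $|\det A|=c$, so
$V(AP)=c\,V(P)$. Let $a$ and $a'$ be the area vectors of a facet $F$ of $P$ and
of the facet $AF$ of $AP$. For every vector $x$ pointing to the outer side of
$F$, the prism $F+[0,x]$ has volume $\langle a,x\rangle$, and its image under $A$
has volume $\langle a',Ax\rangle$. Thus
$\langle a',Ax\rangle=c\,\langle a,x\rangle$ on an open half-space. Hence
$A^Ta'=ca$, that is, $a'=Ba$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}

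{\bf 1.} We first choose unit vectors $u_1,\dots,u_{m-2}\in X$ such that, with
$a_i=S_iu_i$, the sum $w=a_1+\dots+a_{m-2}$ satisfies
\begin{equation}\label{triangle}
S_m-S_{m-1}<\|w\|<S_m+S_{m-1}.
\end{equation}
If all $u_i=e_1$, the left inequality holds by \eqref{hyp}. If $u_i=(-1)^ie_1$,
the right one holds, since then
$\|w\|=S_{m-2}-S_{m-3}+\dots\pm S_1\le S_{m-2}$. As $n\ge3$, the unit sphere of
$X$ is connected, so the possible values of $\|w\|$ form an interval. Hence some
choice satisfies both inequalities. They are strict, and $m-2\ge\dim X\ge2$, so
after a small perturbation the $u_i$ are also distinct and span $X$.

{\bf 2.} By \eqref{triangle} there is a non-degenerate triangle with side lengths
$\|w\|$, $S_{m-1}$, $S_m$. Place it in the plane $Y$ spanned by $w$ and $e_n$,
with side vectors $w$, $a_{m-1}$, $a_m$ of sum $0$. Then $a_{m-1}$ and $a_m$ lie
strictly on opposite sides of $X$. So $a_1,\dots,a_m$ have distinct directions,
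span $\R^n$, and have sum $0$. By Theorem~B they are the area vectors of a
polytope $P$, whose facet areas are $\|a_i\|=S_i$.

{\bf 3.} As $n\ge3$, there is a unit vector $v\in X$ orthogonal to $w$. For
$0<\theta\le\pi/2$, let $B$ be the linear map that fixes $X$ pointwise and has
\[
Be_n=v\cos\theta+e_n\sin\theta .
\]
Then $\det B=\sin\theta$. Both $e_n$ and $Be_n$ are unit vectors orthogonal to
$w=Bw$, so $B$ preserves lengths on $Y$ as well as on $X$. Every $a_i$ lies in
$X$ or in $Y$, so $\|Ba_i\|=S_i$. By Lemma~\ref{linear}, some linear image
$P_\theta$ of $P$ has facet areas $S_1,\dots,S_m$ and volume
\[
V(P_\theta)=(\sin\theta)^{1/(n-1)}\,V(P).
\]
This takes every value in $(0,V(P)]$. \qed

\begin{remark}
Explicitly, $P_\theta$ is the image of $P$ under the map
\[
y+ze_n\longmapsto(\sin\theta)^{1/(n-1)}
\Bigl(y+\frac{z-\langle y,v\rangle\cos\theta}{\sin\theta}\,e_n\Bigr)
\qquad(y\in X,\ z\in\R).
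\]
For small $\theta$ it is a needle, like the examples in the third proof of
\cite{AMMNR}. Its thickness has order $\theta^{1/(n-1)}$ and its length has order
$\theta^{-(n-2)/(n-1)}$.
\end{remark}

\subsection{Avoiding Minkowski's theorem}\label{sec:direct}

Put $k=m-n+1$, so that $2\le k\le m-2$. We will arrange that $a_1,\dots,a_k$ lie
in a half-plane, and then write down $P$ as a stack of homothetic simplices. This
is a polyhedral analogue of solving Minkowski's problem for bodies of revolution
by integration, cf.\ \cite{Firey}.

\begin{lemma}\label{stack}
Let $a_1,\dots,a_m$ span $\R^n$ and have sum $0$. Suppose that
$a_i=p_ie_1+q_ie_2$ for $i\le k$, where $p_i>0$, $q_1+\dots+q_k=0$, and the
slopes $s_i=q_i/p_i$ are distinct and non-zero. Then $a_1,\dots,a_m$ are the area
vectors of a polytope with exactly $m$ facets.
\end{lemma}

\begin{proof}
Renumber so that $s_1>\dots>s_k$. The positive $q_i$ now come first, so the
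numbers
\[
r_i=\bigl((n-1)!\,(q_1+\dots+q_i)\bigr)^{1/(n-1)}
\]
are positive for $0<i<k$, while $r_0=r_k=0$. Put $z_0=0$ and
$z_i=z_{i-1}+(r_i-r_{i-1})/s_i$. This sequence increases, since $r_i-r_{i-1}$ and
$s_i$ both have the sign of $q_i$. Let $f$ be the piecewise linear function on
$[0,z_k]$ whose graph has the vertices $(z_i,r_i)$. Its slopes are
$s_1,\dots,s_k$, so it is concave, and it vanishes exactly at the two endpoints.
Hence
\[
R=\{x:\ 0\le x_n\le z_k,\ \ x_1,\dots,x_{n-1}\ge0,\ \
x_1+\dots+x_{n-1}\le f(x_n)\}
\]
is a polytope with $k+(n-1)=m$ facets: one for each piece of $f$, and one in each
hyperplane $x_j=0$, $j<n$.

The facet belonging to the $i$-th piece has outer normal $(1,\dots,1,-s_i)$. Its
projection to the hyperplane $x_j=0$, $j<n$, has area
\[
\int_{z_{i-1}}^{z_i}\frac{f(z)^{n-2}}{(n-2)!}\,dz
=\frac{r_i^{n-1}-r_{i-1}^{n-1}}{(n-1)!\,s_i}=p_i .
\]
So its area vector is $(p_i,\dots,p_i,-q_i)$. These $k$ projections tile the
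facet in $x_j=0$, whose area vector is therefore $-pe_j$, where
$p=p_1+\dots+p_k$.

Define a linear map $B$ by $B(-pe_j)=a_{k+j}$ for $j<n$ and $Be_n=-e_2$. From
$a_{k+1}+\dots+a_m=-pe_1$ we get $B(e_1+\dots+e_{n-1})=e_1$, and so
$B(p_i,\dots,p_i,-q_i)=a_i$ for $i\le k$. Thus $B$ sends the area vectors of $R$
to $a_1,\dots,a_m$. These span $\R^n$, so $B$ is invertible and
Lemma~\ref{linear} applies.
\end{proof}

It remains to carry out Step {\bf 1} with vectors of this form. For $q$ in the
$(k-1)$-dimensional polytope
\[
K=\{q\in\R^k:\ q_1+\dots+q_k=0,\ \ |q_i|\le S_i\text{ for all }i\},
\]
put $p_i=(S_i^2-q_i^2)^{1/2}$ and $a_i=p_ie_1+q_ie_2$ for $i\le k$. For the $n-3$
indices $k<i\le m-2$, let $a_i=S_iu_i$ with unit vectors $u_i\in X$, as before.

If $q=0$ and all $u_i=e_1$, the left inequality in \eqref{triangle} holds by
\eqref{hyp}. If $q$ is a vertex of $K$, then $|q_i|=S_i$ for all but at most one
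$i$, so $p_1+\dots+p_k\le S_k$. Taking $u_i=(-1)^{i-k}e_1$ then makes $\|w\|$ an
alternating sum of monotone terms, so $\|w\|\le S_{m-2}$ and the right inequality
holds. By connectedness, some choice of $q$ and the $u_i$ satisfies both.

Move $q$ slightly within $K$ so that the ratios $q_i/S_i$ are distinct and differ
from $0$ and $\pm1$. This only requires avoiding finitely many proper affine
subspaces of the hyperplane $\sum q_i=0$. Now all $p_i>0$, and the slopes
$q_i/p_i$ are distinct and non-zero. In particular, $a_1,\dots,a_k$ span the same
plane as $e_1,e_2$. Next move the $n-3$ vectors $u_i$ slightly so that they
complete $e_1,e_2$ to a basis of $X$. Then \eqref{triangle} still holds, and
Steps {\bf 2} and {\bf 3} go through with Lemma~\ref{stack} in place of
Theorem~B. \qed

\end{document}
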